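\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\title{Finding Hamilton cycles in random graphs\\ with $n+\Theta(1/p)$ positive answers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Krivelevich, Sudakov and Vieira proved that, above the Hamiltonicity threshold, an algorithm querying pairs of vertices of $\G(n,p)$ can typically find a Hamilton cycle while exposing $n+o(n)$ edges, and that a surplus of order $p^{-1/2}$ is unavoidable. We show that for every $p=o(1)$ above the threshold the optimal surplus has order $1/p$, and we determine it within a factor of two: $n+\frac{\ln 2}{p}$ exposed edges suffice, while $n+\frac{\ln 2}{2p}$ do not. For minimum degree two the optimal surplus is $(\frac{\ln 2}{2}+o(1))\frac1p$, and Hamiltonicity requires a strictly larger constant.
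\end{abstract}

\section{Introduction}

In the binomial random graph $\G(n,p)$ each pair of vertices of $[n]$ is an edge with probability $p$, independently. Following the work of P\'osa \cite{Posa}, Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{Bol} proved that $G\sim\G(n,p)$ is Hamiltonian \emph{with high probability} (whp), that is, with probability tending to one, exactly when $p\ge\frac{\ln n+\ln\ln n+\omega(1)}{n}$. This is also the threshold for having minimum degree at least two.

Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV} asked how much of $G$ has to be seen before a Hamilton cycle is found. An \emph{adaptive algorithm} repeatedly chooses a new pair of vertices, based on the previous answers and possibly on random coins, and is told whether this pair is an edge. It succeeds once the positive answers contain a Hamilton cycle. This takes at least $n$ positive answers, and we call the number of further ones the \emph{surplus}. The main theorem of \cite{FKSV} states that surplus $o(n)$ whp suffices everywhere above the threshold; the proof gives $O(n/(\ln n)^{0.05})$. The same paper gives the lower bound $\Omega(p^{-1/2})$.

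Several economical algorithms have appeared since. For $p\ge70n^{-1/2}$, Alon and Krivelevich \cite{AK} achieved expected running time $(1+o(1))n/p$, with an algorithm whose surplus is whp $O(n^{5/6}\ln n)$. Nenadov, Steger and Su \cite{NSS} achieved linear time for $p\ge C\ln n/n$ when adjacency lists are available. Anastos \cite{An1} gave an algorithm for all $p$ which whp makes $(1+o(1/\ln\ln n))n/p$ queries. He also obtained surplus $O(n/\ln\ln n)$ in the related online model of Frieze, Krivelevich and Michaeli \cite{FKM}; see \cite{An2}.

Here we find the order of the optimal surplus for every $p=o(1)$ above the threshold. Our main result is the following.

\begin{theor}\label{thm:upper}
Let $\frac{\ln n}{n}\le p=o(1)$ and $G\sim\G(n,p)$. There is a randomised polynomial time adaptive algorithm which gets at most
\[n+\frac{\ln 2}{p}\]
positive answers, such that whp either it finds a Hamilton cycle or $G$ has a vertex of degree at most one. In particular, if $p\ge\frac{\ln n+\ln\ln n+\omega(1)}{n}$ then it whp finds a Hamilton cycle.
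\end{theor}

This surplus cannot be halved.

\begin{theor}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for $\frac{\ln n}{n}\le p=o(1)$ and large $n$. Every adaptive algorithm has probability at most $e^{-c/p}$ of finding a Hamilton cycle in $\G(n,p)$ with at most
\[n+\Big(\frac{\ln 2}{2}+c\Big)\frac1p\]
positive answers.
\end{theor}

For example, at the threshold the optimal surplus is $\Theta(n/\ln n)$. One might expect that, as for the threshold itself, the only real obstacle is the minimum degree. Together with Theorem \ref{thm:lower}, our third result shows that this is false.

\begin{theor}\label{thm:deg}
Let $\frac{\ln n+\ln\ln n+\omega(1)}{n}\le p=o(1)$ and let $\gamma>0$ be fixed. Some adaptive algorithm whp finds a spanning subgraph of $\G(n,p)$ of minimum degree at least two with at most $n+(\frac{\ln 2}{2}+\gamma)\frac1p$ positive answers. With at most $n+(\frac{\ln 2}{2}-\gamma)\frac1p$ positive answers, every adaptive algorithm whp fails to do so.
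\end{theor}

The reason for the order $1/p$ in the lower bound is easy to see.

\begin{proposition}
Let $\frac{\ln n}{n}\le p=o(1)$. Any adaptive algorithm whp fails to reach minimum degree two with at most $n+\frac1{9p}$ positive answers.
\end{proposition}

\begin{proof}
Consider the first moment when the set $S$ of vertices with fewer than two exposed edges has size at most $\frac1{2p}$. Then $|S|\ge\frac1{2p}-2$, and whp the unqueried pairs inside $S$ include at most $\frac{1+o(1)}{8p}$ edges. So $\frac{1-o(1)}{4p}$ vertices of $S$ must later be joined to vertices which already have degree at least two. The final degree sum is therefore at least $2n+\frac{1-o(1)}{4p}$.
\end{proof}

Our algorithm builds on several earlier ideas. It starts with Depth First Search, as in \cite{FKSV}, and ends with P\'osa rotations \cite{Posa,BFF}. Disjoint alternating trees which grow as their number shrinks appear in the algorithm of Anastos \cite{An1}. So do the use of a random relabelling to count cycles and the removal of virtual edges by rotations. The constant $\ln2$ comes from the greedy matching procedure analysed by Dyer, Frieze and Pittel \cite{DFP}. The main tool for our lower bounds is a potential function which shows that no adaptive strategy asymptotically beats this procedure. This is an instance of the query-commit matching problem; see e.g.\ \cite{MR}.

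\section{Notation}

For a graph $H$ we write $d_H(v)$ for the degree of $v$, $\delta(H)$ for the minimum degree and $e(H)$ for the number of edges. For $X\subseteq V(H)$, the set $N_H(X)$ consists of all vertices with a neighbour in $X$; it may intersect $X$. A \emph{linear forest} is a graph whose components are paths, possibly single vertices. A pair which has received a positive answer from $G$ is called \emph{red}.

Given a path $v_1\ldots v_n$ and $1\le i\le n-2$, the \emph{rotation} at the end $v_n$ with \emph{pivot} $v_i$ adds the edge $v_nv_i$ and removes $v_iv_{i+1}$. The result is a path with ends $v_1$ and $v_{i+1}$. Only three vertices change their neighbours on the path.

Throughout, $\frac{\ln n}{n}\le p=o(1)$, and we put
\[M:=1/p,\qquad q:=1-p.\]
Thus $M\to\infty$, $M=o(n)$ and $np\ge\ln M$. We shall often use that
\begin{equation}\label{eq:negl}
ne^{-\Omega(np)}=M\cdot np\,e^{-\Omega(np)}=o(M).
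\end{equation}

\section{Auxiliary results}

\subsection{Probabilistic tools}

We use Chernoff's bounds in the following form (see \cite{JLR}).

\begin{lemma}\label{lem:che}
If $X$ is binomial with mean $\mu$ and $0<a<1$, then $\Pr[X\le(1-a)\mu]\le e^{-a^2\mu/2}$ and $\Pr[X\ge(1+a)\mu]\le e^{-a^2\mu/3}$.
\end{lemma}

Suppose that we single out some of the queries of an algorithm, each time deciding before we see the answer. Their answers then form an initial segment of a sequence of independent trials, so Lemma \ref{lem:che} applies to them. Likewise, trials whose conditional success probabilities are at least $\rho$ dominate independent trials with success probability $\rho$.

\begin{lemma}\label{lem:drift}
Consider a real-valued process which stops after $O(M)$ steps. Suppose that, uniformly, each increment is $O(1/M)$ and has conditional expectation $o(1/M)$ given the past. Then whp the total change is $o(1)$.
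\end{lemma}

\begin{proof}
The conditional expectations sum to $o(1)$. What remains is a martingale of variance $O(1/M)$, and Chebyshev's inequality applies.
\end{proof}

\begin{lemma}\label{lem:cycles}
Place $h$ disjoint pairs of points around a circle, in a uniformly random order and with independent random orientations. Let $\sigma$ be the perfect matching joining the second point of each pair to the first point of the next. For any fixed matching $\pi$ on the $2h$ points, the multigraph $\sigma\cup\pi$ has at least $k$ cycles with probability at most $2h\cdot2^{-k}$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is perfect. For a perfect matching $\nu$ let $c(\nu)$ be the number of cycles of $\nu\cup\pi$. Choosing $\nu$ together with a direction for each cycle amounts to orienting the edges of $\pi$ and matching heads to tails. Hence $\sum_\nu2^{c(\nu)}=2^hh!$. As $\sigma$ is uniform on a set of $2^{h-1}(h-1)!$ matchings, $\E[2^{c(\sigma)}]\le2h$. Now use Markov's inequality.
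\end{proof}

\subsection{Properties of random graphs}

The first lemma shows that multiple exposure costs no additional positive answers.

\begin{lemma}\label{lem:layers}
Let $p_1+\dots+p_r\le p$. An algorithm which queries independent graphs $G_i\sim\G(n,p_i)$ can be simulated by one which queries $G\sim\G(n,p)$, so that $G_i\subseteq G$ for all $i$, and the red pairs are exactly those which were answered positively by some $G_i$.
\end{lemma}

\begin{proof}
Give each pair $e$ an independent uniform number $U_e\in(0,p)$. Let $\rho_j$ be the edge probability of the graph in which $e$ is queried for the $j$-th time, and put $s_j=1-\prod_{i\le j}(1-\rho_i)\le p$, with $s_0=0$. Suppose that the first $j-1$ simulated answers about $e$ were negative. If $s_{j-1}<U_e\le s_j$, query $e$ in $G$ and pass on the answer; otherwise answer negatively. The conditional probability of a positive answer is $(s_j-s_{j-1})/(1-s_{j-1})=\rho_j$. After the first positive answer about $e$, use independent coins with the required probabilities.

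Different pairs use independent randomness, so the simulated answers have the correct joint distribution. To define the graphs $G_i$ completely, apply the same rule to the remaining questions after the algorithm has stopped.
\end{proof}

\begin{lemma}\label{lem:gnp}
Let $0.99\ln n\le n\rho\le2\ln n$. Then whp $H\sim\G(n,\rho)$ satisfies the following.
\begin{enumerate}[$(P1)$]
\item Every set of $s\le n^{0.7}$ vertices spans at most $2s$ edges.
\item No two distinct vertices of degree at most $0.01\ln n$ are within distance $4$.
\item If $n\rho=2\ln n$, then $\delta(H)>0.01\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property $(P1)$ fails with probability at most $\sum_{s\le n^{0.7}}\big(\frac{en}{s}(\frac{es\rho}{4})^2\big)^s=o(1)$. For $k=\lfloor0.01\ln n\rfloor$ we have
\[\Pr[\Bin(n-5,\rho)\le k]\le e^{-n\rho+o(1)}(en\rho/k)^k\le e^{-n\rho}n^{0.07}.\]
A union bound gives $(P3)$. The expected number of paths violating $(P2)$ is at most $\sum_{\ell\le4}n^{\ell+1}\rho^\ell n^{-1.84}=o(1)$.
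\end{proof}

\subsection{Properties of graphs}

We now define the potential used in the lower bounds. Put $\lambda=p/q$, and for a graph $W$ let
\[Z(W):=\sum_{X\subseteq V(W)}\lambda^{|X|}q^{|N_W(X)|}.\]
The graph with no vertices has $Z=1$. The definition is suggested by the analogy between matchings and matrices over finite fields (see e.g.\ \cite{Hag}). If there were a field with $1/q$ elements, $Z(W)$ would be the expected size of the kernel of a random matrix with independent uniform entries in the positions $(u,v)$ with $uv\in E(W)$, and zeros elsewhere. We do not use this interpretation.

\begin{lemma}\label{lem:Z}
For every graph $W$ the following hold.
\begin{enumerate}[$(i)$]
\item $Z(W)\ge2-q^{|V(W)|}$.
\item Deleting an edge does not decrease $Z$, and $Z(W-v)\ge qZ(W)$ for every vertex $v$.
\item For every edge $uv$ we have $qZ(W-uv)+pZ(W-u-v)\ge Z(W)$.
\end{enumerate}
\end{lemma}

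\begin{proof}
Note that $1+\lambda=1/q$. If $W$ has $k$ vertices then $Z(W)\ge1+(q^{-k}-1)q^k$, which is $(i)$. The first part of $(ii)$ is clear. For the second, if $v\notin X$ then both $N_W(X)$ and $N_W(X\cup\{v\})$ contain $N_{W-v}(X)$, so $Z(W)\le(1+\lambda)Z(W-v)$.

For $(iii)$, fix $X\subseteq V(W)\setminus\{u,v\}$ and let $z$ be its term in $Z(W-u-v)$. Let $\alpha=q$ if $u\in N_W(X)$ and $\alpha=1$ otherwise, and define $\beta$ in the same way for $v$. Let $r,s,t\le1$ be the values of $q^{|N_W(Y)\setminus(N_W(X)\cup\{u,v\})|}$ for $Y=\{u\},\{v\},\{u,v\}$, respectively. The four sets $X\cup Y$ with $Y\subseteq\{u,v\}$ contribute
\[z(\alpha\beta+pr\alpha+ps\beta+p^2t)\ \text{ to }Z(W),\qquad z\alpha\beta(1+\lambda r+\lambda s+\lambda^2t)\ \text{ to }Z(W-uv).\]
So the contribution of $X$ to the difference of the two sides of $(iii)$ is $z$ times
\[p(1-\alpha\beta)-pr\alpha(1-\beta)-ps\beta(1-\alpha)+p^2t(\alpha\beta/q-1).\]
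For $(\alpha,\beta)=(1,1),(q,1),(1,q),(q,q)$ this equals, respectively,
\[p^3t/q,\qquad p^2(1-s),\qquad p^2(1-r),\qquad p^2\big(q(1-r)+q(1-s)+p(1-t)\big).\]
All four are nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Fix a constant $0<\varepsilon\le10^{-4}$. By Lemma \ref{lem:layers} we may query the following independent random graphs on $V=[n]$:
\begin{itemize}
\item four graphs $G_1,\dots,G_4$ with edge probability $\varepsilon p$;
\item a graph $G_*$ with edge probability $p_*:=(1-4\varepsilon-M^{-0.01})p$;
\item $\lfloor M^{0.2}\rfloor$ \emph{closing graphs} with edge probability $M^{-1.21}$.
\end{itemize}
The algorithm has three phases. Once the properties listed for a phase have been shown to hold whp, we assume them from then on.

\subsection{Outline of the algorithm}

\textbf{Phase I:} Wasting only $o(M)$ red edges, we build a spanning linear forest with about $(\ln2)/p_*$ path ends. One of its paths, $P$, contains most of the vertices.

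\textbf{Phase II:} From the path ends outside $P$ we grow alternating trees into $P$, and we join these trees in pairs. Each growth step wastes one red edge. Only $O(M/j^2)$ trees survive $j$ rounds of growth, so the total waste is a convergent series times $M$, and we bound it by $0.692/p_*$. The result is a spanning linear forest with at most $M^{0.2}$ components.

\textbf{Phase III:} We turn this forest into a Hamilton cycle by rotations, using $o(M)$ further red edges. Only this phase needs the minimum degree condition.

\subsection{Phase I}

\textbf{(Stage 1)} Run Depth First Search on $G_1$. The active vertices are kept in a stack, which spans a path. The top vertex is queried against the unvisited vertices not yet tried from it. If a neighbour is found, it is pushed on the stack as a \emph{child} of the top vertex. Otherwise the top vertex is moved to the set $C$ of completed vertices. When the stack is empty, an unvisited vertex is pushed on it. Stop when $\lceil n/20\rceil$ vertices remain unvisited. Let $P$ be the path in the stack and let $V'=V\setminus V(P)$.

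\medskip
\textbf{(Stage 2)} Query in $G_2$ pairs of unmatched vertices of $V'$, building a matching greedily, until it has $\lfloor n/100\rfloor$ edges. Regard these edges as paths. Then take the other vertices of $V'$ in turn. Query each in $G_3$ against the current ends of these paths until an edge is found, and append it to the corresponding path. If no edge is found, the vertex stays isolated.

\medskip
\textbf{(Stage 3)} Declare the $2\lfloor n/100\rfloor$ ends of these paths \emph{open}. While there is an open vertex $u$, query it in $G_*$ against the open vertices of the other current paths until an edge $uv$ is found. Add $uv$ to the forest; now $u$ and $v$ are no longer open. If no edge is found, $u$ is \emph{abandoned} and is no longer open.

\medskip
Let $F$ be the spanning linear forest formed by $P$ and the forest built on $V'$.

\begin{claim}
Whp the phase is completed and the following hold.
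\begin{enumerate}
\item[I.1] $|V(P)|=(0.95-o(1))n$, and no pair meeting $P$ has been queried in $G_*$.
\item[I.2] In $F$, the set $V'$ has $(\ln2+o(1))/p_*$ vertices of degree one and $o(M)$ isolated vertices.
\item[I.3] Only $o(M)$ red edges are not in $F$.
\end{enumerate}
\end{claim}

\begin{proof}
All children of a vertex of $C$ lie in $C$, so at least half of the vertices of $C$ have at most one child. Each such vertex made at least $n/20$ queries from the top of the stack and got at most one positive answer. For a given vertex this has probability $e^{-\Omega(np)}$. By \eqref{eq:negl} and Markov's inequality, whp $|C|=o(M)$. At most $|C|$ red edges are outside $F$, so I.1 and I.3 follow.

If the matching in Stage 2 cannot be completed, then $\Omega(n^2)$ queries to $G_2$ gave fewer than $n/100$ positive answers. This has probability $o(1)$, as $np\to\infty$. Each later vertex stays isolated with probability $e^{-\Omega(np)}$, so whp $o(M)$ of them do.

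It remains to count the abandoned vertices. No pair is queried twice in Stage 3. So if $k$ vertices are open, $u$ is abandoned with probability $(1-p_*)^{k-1}$ or $(1-p_*)^{k-2}$. Fix a constant $K$. The expected number of vertices abandoned while $k>K/p_*$ is $O(e^{-K}M)$. From then on write $a=kp_*$, and let $b$ be $p_*$ times the number of vertices abandoned since that time. Up to $O(p^2)$, the expected changes of $a$ and $b$ in one step are $-(2-e^{-a})p_*$ and $e^{-a}p_*$. Hence Lemma \ref{lem:drift} applies to $b+\ln(2-e^{-a})$. At the end $a=0$, so whp $b=\ln(2-e^{-K})+o(1)$. As $K$ is arbitrary, I.2 follows.
\end{proof}

\subsection{Phase II}

Choose $\lfloor|V(P)|/100\rfloor$ disjoint subpaths of $P$ with $100$ vertices each, called \emph{blocks}. Number the blocks in a uniformly random order, and number the vertices of each block starting from a randomly chosen end. All choices in this phase follow fixed rules which refer to vertices of blocks only through these labels.

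A block is \emph{used} once one of its vertices has been chosen as a pivot below. A vertex is \emph{free} if it is one of the $96$ middle vertices of an unused block. Initially $(0.912-o(1))n$ vertices are free. We abort if fewer than $0.9n$ remain, which cannot happen while only $O(M)$ blocks are used.

Each $v\in V'$ is the root of $2-d_F(v)$ trees. Initially each tree is \emph{alive} and consists of its root, which is its only \emph{outer} vertex. Trees rooted at isolated vertices of $F$ are \emph{exceptional} from the start, and other trees may become exceptional later. The \emph{targets} of a tree are its outer vertices, except that the root of an exceptional tree is not a target.

\medskip
\textbf{Algorithm:} Let $J^*$ be the largest power of two not exceeding $M^{0.42}$. There are $J^*$ rounds. In each round we go through the trees, and each tree $T$ which is alive when its turn comes performs one \emph{step}, in two parts.
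\begin{description}
\item[Grow.] Query in $G_4$ the pairs between outer vertices of $T$ and free vertices, skipping those already queried in $G_4$, until an edge is found. If none is found, declare $T$ exceptional, and do the same in $G_*$ for the pairs between the root and free vertices. If this also fails, $T$ is \emph{stuck}: it dies and the step ends. Otherwise we have an edge $vw$ with $v$ outer and $w$ free. Call $w$ a \emph{pivot} and let $w^-,w^+$ be its neighbours on $P$. Add $vw$, $ww^-$ and $ww^+$ to $T$, and declare $w^-$ and $w^+$ outer.
\item[Join.] Query in $G_*$ the pairs between $\{w^-,w^+\}$ and the targets of the other living trees until an edge is found, starting with the trees whose turn in this round has not yet come. If an edge is found, the two trees are \emph{joined} by it and both die.
\end{description}
\begin{flushright}\textbf{(End of Algorithm)}\end{flushright}

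We record two observations.
\begin{enumerate}[(O1)]
\item A tree which is alive after its $j$-th step has $j$ pivots and $2j+1$ outer vertices. Distinct trees are disjoint, except possibly for a common root.
\item The pairs considered in Join have not been queried in $G_*$ before. Indeed, $w^\pm$ lay in an unused block until this step. So in $G_*$ they can have been queried only against roots of exceptional trees, and these are not targets.
\end{enumerate}
Let $m_j$ be the number of trees alive after round $j$. By I.2, $m_0=(\ln2+o(1))/p_*\le M$.

\begin{claim}\label{cl:exc}
Whp $o(M)$ trees are ever exceptional, and at most $M^{0.16}$ get stuck.
\end{claim}

\begin{proof}
Suppose that the search in $G_4$ fails when $T$ has $k\ge1$ pivots. Then $T$ has queried all pairs between its $2k$ non-root outer vertices and the currently free vertices. So it has made at least $1.8kn$ queries to $G_4$, with at most $k$ positive answers. By Lemma \ref{lem:che} this has probability at most $e^{-\varepsilon knp/5}$. For a tree which does not share its root, failure with $k=0$ has probability at most $e^{-0.9\varepsilon np}$. These bounds sum to $o(1)$, so I.2 and Markov's inequality give the first statement.

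Let $K=\lceil10/\varepsilon\rceil$. By the same bounds, $T$ gets stuck with at least $K$ pivots with probability $O(e^{-2np})$. If it gets stuck with fewer pivots, this happens in the first $K$ rounds. Then at least $0.9n$ pairs at its root were queried in $G_*$ during Grow, by one or two trees, with at most $2K$ positive answers. This has probability at most $(np)^{O(1)}e^{-0.9np_*}$. Altogether $T$ gets stuck with probability at most $e^{-0.85np}\le M^{-0.85}$, and Markov's inequality applies again.
\end{proof}

\begin{claim}\label{cl:tail}
Whp the phase is not aborted, and $m_j\le100M/j^2$ for every power of two $j\le J^*$.
\end{claim}

\begin{proof}
The bound is trivial for $j\le8$. Suppose that it holds for $1,2,4,\dots,j$, where $8\le j<J^*$. The first $2j$ rounds then have at most $m_0+m_1+2m_2+4m_4+\dots+jm_j\le201M$ steps, so we do not abort during them.

Put $r=25M/j^2\ge M^{0.16}$. After round $j$ each living tree has at least $2j$ targets. By (O2), while more than $r$ trees are alive, each further step kills a tree with conditional probability at least
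\[1-(1-p_*)^{4j(r-1)}\ge1-e^{-75/j}\ge\frac{75}{j+75}\ge\frac7j.\]
If $m_{2j}>r$, then rounds $j+1,\dots,2j$ contain at least $jr$ such steps, yet at most $m_j\le4r$ trees die in them. By Lemma \ref{lem:che} this has probability $e^{-\Omega(r)}$. A union bound over the $O(\ln M)$ values of $j$ finishes the proof.
\end{proof}

To obtain an explicit constant we follow the early rounds precisely. Define
\[z_0=3,\qquad z_{j+1}=1-\Big(\frac{1+z_j}{1+2z_j}\Big)^{\frac{2j+3}{2j+1}},\qquad \kappa_j=\frac{\ln(1+2z_j)}{4(2j+1)}.\]

\begin{claim}\label{cl:rounds}
For every fixed $j\ge0$, whp $e^{2(2j+1)p_*m_j}=1+z_j+o(1)$ and round $j+1$ has $(\kappa_j+o(1))/p_*$ steps.
\end{claim}

\begin{proof}
The first statement holds for $j=0$ by I.2. We assume it for $j$, and deduce the second statement for $j$ and the first for $j+1$.

Put $\alpha=2(2j+1)$ and $\beta=2(2j+3)$. During round $j+1$, let $a/p_*$ be the number of living trees still waiting for their turn, $b/p_*$ the number of other living trees, and $t/p_*$ the number of steps made in this round. By Claim \ref{cl:exc} we may stop the process if the number of exceptional trees exceeds a suitable bound which is $o(M)$. By (O1) and (O2), a step which reaches Join changes $(a,b)$ by
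\[p_*(-2,0),\qquad p_*(-1,-1),\qquad p_*(-1,1)\]
with respective probabilities, up to $o(1)$,
\[1-e^{-\alpha a},\qquad e^{-\alpha a}(1-e^{-\beta b}),\qquad e^{-\alpha a-\beta b}.\]
Up to $o(p)$, the expected changes of $a$ and $b$ are thus $-(2-e^{-\alpha a})p_*$ and $e^{-\alpha a}(2e^{-\beta b}-1)p_*$. The functions
\[t+\frac{\ln(2e^{\alpha a}-1)}{2\alpha}\qquad\text{and}\qquad\frac{2-e^{\beta b}}{(2-e^{-\alpha a})^{\beta/\alpha}}\]
are smooth for $0\le a,b\le1$, and differentiation shows that their expected changes in such a step are $o(p)$. The steps in which a tree gets stuck change them by $o(1)$ in total. By Lemma \ref{lem:drift}, whp both functions change by $o(1)$ over the round. At its start $t=b=0$ and $e^{\alpha a}=1+z_j+o(1)$. At its end $a=0$, and so $t=\kappa_j+o(1)$ and $e^{\beta b}=1+z_{j+1}+o(1)$.
\end{proof}

\begin{claim}\label{cl:steps}
Whp the phase has at most $0.692/p_*$ steps.
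\end{claim}

\begin{proof}
Bernoulli's inequality gives $0<z_{j+1}\le\frac{2j+3}{2j+1}\cdot\frac{z_j}{1+2z_j}$, that is,
\[\frac{2j+3}{z_{j+1}}\ge\frac{2j+1}{z_j}+4j+2.\]
Hence $(2j+1)/z_j\ge2j^2$. For $j\ge1$ it follows that $1+2z_j\le(1+1/j)^2$, and so
\[\kappa_j\le\frac{\ln(1+1/j)}{2(2j+1)}\le\frac1{4(2j+1)}\Big(\frac1j+\frac1{j+1}\Big)=\frac1{4j(j+1)}.\]
Using this for $j\ge2$, together with $z_1=279/343$, we get
\[\sum_{j\ge0}\kappa_j\le\frac{\ln7}{4}+\frac1{12}\ln\frac{901}{343}+\frac18<0.48648+0.08049+0.125<0.692.\]
By Claim \ref{cl:tail}, for a power of two $J$ there are at most $200M/J$ steps after round $J$. Take $J$ to be a large enough constant and apply Claim \ref{cl:rounds} to the first $J$ rounds.
\end{proof}

We now use the trees. For each joined pair, follow the first tree from its root to the joining edge, and then the second tree back to its root. The edges of this trail lie alternately outside and inside $F$, and the first and last are outside. Let $F'$ be the symmetric difference of $F$ with all these trails. Each join increases the number of edges by one. Each joined tree raises the degree of its root by one, and no other degree changes. Thus $F'$ is a red graph of maximum degree at most two. Let $F_2$ be obtained by deleting one edge from each cycle of $F'$.

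\begin{claim}
Whp the following hold.
\begin{enumerate}
\item[II.1] $F_2$ is a spanning linear forest with at most $M^{0.2}$ components.
\item[II.2] There are at most $n+0.692/p_*+o(M)$ red edges so far.
\end{enumerate}
\end{claim}

\begin{proof}
The edges of $F$ and the joining edges together number $e(F')\le n$, and each step finds at most one other edge. So II.2 follows from I.3 and Claim \ref{cl:steps}.

The sum $\sum_v(2-d_{F'}(v))$ equals two plus the number of trees which were never joined. By Claims \ref{cl:exc} and \ref{cl:tail}, $F'$ therefore has $O(M^{0.16})$ path components. It remains to count its cycles.

Let $h\le M$ be the number of used blocks. Delete from $F'$ all edges of $P$ which do not lie inside used blocks. The $2h$ ends of the used blocks now have degree one. Let $\pi$ match two of them when they are the ends of the same component. Next, close $P$ into a circle by an imaginary edge, and let $\sigma$ be the matching of these $2h$ points given by the arcs between consecutive used blocks.

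A cycle of $F'$ has an edge outside $F$, so it meets a used block. At most one edge of that block is missing from $F'$, so the cycle contains an end of the block. Hence distinct cycles of $F'$ give distinct cycles of $\sigma\cup\pi$.

Condition on Phase I. Every pair queried in Phase II meets $P$, and no such pair was queried in $G_4$ or $G_*$ during Phase I. So the course of Phase II, written in terms of labels, has the same distribution for every labelling of the blocks, and is therefore independent of the labelling. Given this course, $h$ and $\pi$ are fixed, while the used blocks lie along $P$ in a uniformly random order and with independent random orientations. By Lemma \ref{lem:cycles}, whp $F'$ has $O(\ln M)$ cycles.
\end{proof}

\subsection{Phase III}

The graph $G_0=G_1\cup\dots\cup G_4\cup G_*$ contains $F_2$ and is distributed as $\G(n,p_0)$, where $(1-2M^{-0.01})p\le p_0\le p$. If $np_0\le2\ln n$, let $H=G_0$. Otherwise let $H$ be the intersection of $G_0$ with an independent random graph, generated by the algorithm, with edge probability $2\ln n/(np_0)$. In both cases Lemma \ref{lem:gnp} applies to $H$. We can test whether a pair lies in $H$ so that it becomes red only if it does.

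\begin{claim}\label{cl:mindeg}
Whp either $\delta(G)\le1$ or $\delta(H)\ge2$.
\end{claim}

\begin{proof}
If $np_0>2\ln n$, use $(P3)$. Otherwise $n(p-p_0)=n^{-\Omega(1)}$. As $H\subseteq G$, the probability of failure is $\Pr[\delta(G)\ge2]-\Pr[\delta(H)\ge2]$, which may be estimated in any coupling. In the usual one, it is at most the expected number of vertices with degree at most one in $H$ and an incident edge in $G\setminus H$. This is at most
\[n\Pr[\Bin(n-1,p_0)\le1]\cdot\frac{n(p-p_0)}{1-p_0}=O(\ln n)\cdot n^{-\Omega(1)}=o(1).\qedhere\]
\end{proof}

We may therefore assume that $H$ satisfies $(P1)$--$(P3)$ and $\delta(H)\ge2$. The closing graphs are independent of $H$ and of the first two phases.

Put $d=\lfloor0.01\ln M\rfloor$ and call $v$ \emph{small} if $d_H(v)<d$. Let $D(v)$ be the set of the first $\min\{d,d_H(v)\}$ neighbours of $v$ in $H$. To \emph{explore} $v$ means to determine $D(v)$; this creates at most $d$ red edges. Let $t$ be the least integer with $(d/20)^t\ge M^{0.61}$. Then
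\begin{equation}\label{eq:t}
t=O\Big(\frac{\ln M}{\ln\ln M}\Big)=o(d),\qquad(2d+1)^t\le41^t(d/20)^t=M^{0.61+o(1)}.
\end{equation}

Complete $F_2$ to a Hamilton cycle $\Gamma$ of $K_n$ by adding at most $M^{0.2}$ \emph{virtual} edges. The routine below reduces their number, and we repeat it until none is left. We maintain the following property:
\begin{equation}\label{eq:inv}
\text{all non-virtual edges are red, and those meeting a small vertex lie in $H$.}
\end{equation}
It holds initially, since either $H=G_0$ or there are no small vertices.

\medskip
\textbf{Routine:} Delete a virtual edge of $\Gamma$ to get a Hamilton path. We only consider rotations at an explored end $v$ with a pivot in $D(v)$; these preserve \eqref{eq:inv}. If such a rotation ever removes a virtual edge, we close the resulting path by a virtual edge and the routine is finished. So assume that this does not happen. By \eqref{eq:inv}, if a rotation at $v$ produces a small end, then this end differs from $v$ and is within distance two of $v$ in $H$.

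Explore both ends. A small end has a neighbour in $H$ other than its neighbour on the path, so we can rotate there once, and by $(P2)$ the new end is not small. We thus obtain a Hamilton path $Q$ whose ends $x,y$ are not small. Define
\[B_0=\{x,y\},\qquad B_{i+1}=B_i\cup N_Q\Big(\bigcup_{v\in B_i}D(v)\Big),\]
and explore all vertices of $B_t$. Note that $|B_t|\le2(2d+1)^t$.

Apply Claim \ref{cl:rot} below to the end $y$ of $Q$, and then to the end $x$ of each resulting path. This gives at least $M^{1.22}/2$ pairs of non-small vertices, each of which is the pair of ends of a path obtained from $Q$ by rotations. Query these pairs in an unused closing graph until an edge is found. This edge closes the corresponding path into the new cycle $\Gamma$, which satisfies \eqref{eq:inv}.
\begin{flushright}\textbf{(End of Routine)}\end{flushright}

\begin{claim}\label{cl:rot}
Let $Q'$ be obtained from $Q$ by at most $t$ rotations, and let $z\in\{x,y\}$ be an end of $Q'$. Then at least $M^{0.61}$ non-small ends can be reached from $z$ by $t$ rotations which keep the other end fixed, with no further exploration.
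\end{claim}

\begin{proof}
For $0\le i\le t$ we construct a set $S_i\subseteq B_i$ of at least $(d/20)^i$ non-small vertices. Each $v\in S_i$ comes with a path $Q_v$ ending in $v$, obtained from $Q'$ by $i$ rotations. Start with $S_0=\{z\}$.

Let $i<t$ and $v\in S_i$. Discard from $D(v)$ the neighbour of $v$ on $Q_v$, and the at most $6t$ vertices whose neighbours on $Q_v$ and on $Q$ differ. Also discard the pivots which would produce a small end. By $(P2)$ at most one small vertex is within distance two of $v$, so there are at most two such pivots. By \eqref{eq:t}, at least $d/2$ pivots remain.

Let $A$ be the union of the remaining pivots over $v\in S_i$. The set $S_i\cup A$ has at most $(d+1)|B_t|\le n^{0.7}$ vertices and spans at least $d|S_i|/4$ edges of $H$. By $(P1)$ it has at least $d|S_i|/8$ vertices, so $|A|\ge d|S_i|/10$. Each $w\in A$ produces a non-small end which is a neighbour of $w$ on $Q$, and hence lies in $B_{i+1}$. There are at least $|A|/2$ distinct such ends, and we let them form $S_{i+1}$.
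\end{proof}

An execution of the routine fails to find a closing edge with probability at most $\exp(-M^{0.01}/2)$. There are at most $M^{0.2}$ executions, so whp we end with a red Hamilton cycle. By \eqref{eq:t} the phase creates at most $M^{0.81+o(1)}=o(M)$ red edges. Since $p_*\ge0.9995p$, property II.2 shows that the total number of red edges is whp at most
\begin{equation}\label{eq:total}
n+\frac{0.692}{p_*}+o(M)\le n+\frac{0.6925}{p}<n+\frac{\ln2}{p}.
\end{equation}
The algorithm gives up if it reaches its budget without success, and all its operations take polynomial time. This proves Theorem \ref{thm:upper}.\qed

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:deg}}

Fix an adaptive algorithm querying $G\sim\G(n,p)$. Give each vertex two \emph{tokens}. When a red edge is found, each of its ends which still has a token loses one. The \emph{type} of a query, and of the red edge it may produce, is the number of its ends which hold a token when it is made. Let $e_i$ be the number of red edges of type $i$.

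The red graph has minimum degree at least two exactly when no token is left. In that case $2e_2+e_1=2n$, so the number of red edges is
\begin{equation}\label{eq:count}
n+\frac{e_1}{2}+e_0.
\end{equation}
We first bound $e_1$. Then we show that a Hamilton cycle also forces $e_0$ to be of order $M$.

\begin{lemma}\label{lem:e1}
For fixed $\gamma>0$, the probability that the algorithm ends with no tokens left and with $e_1\le(\ln2-\gamma)M$ is $e^{-\Omega(M)}$, where the implicit constant depends only on $\gamma$.
\end{lemma}

\begin{proof}
We maintain a graph $W$ on the remaining tokens, initially complete. For a query $uv$ of type $2$, choose a token $u'$ of $u$ and a token $v'$ of $v$. If the answer is negative, delete the edge $u'v'$ from $W$; it is present because $uv$ was not queried before. If the answer is positive, delete both tokens. A positive answer of type $1$ deletes one token. In all other cases $W$ is unchanged.

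Let $Y=q^{-e_1}Z(W)$, and let $\xi$ be the factor by which a query changes $Y$. By Lemma \ref{lem:Z}, queries of types $0$ and $1$ have $\xi\ge1$. For type $2$, we have $\xi\ge1$ on a negative answer, $\xi\ge q^2$ on a positive answer, and $\E[\xi]\ge1$ given the past. We claim that for such a query and $1\le\theta\le M$,
\begin{equation}\label{eq:moment}
\E[\xi^{-\theta}]\le1+C\theta^2p^3,
\end{equation}
where $C\ge1$ is an absolute constant. This is trivial unless a positive answer gives $\xi=1-z$ with $0<z\le2p$. In that case a negative answer gives $\xi\ge1+\lambda z$, so
\[\E[\xi^{-\theta}]\le p(1-z)^{-\theta}+q(1+\lambda z)^{-\theta}.\]
The terms linear in $z$ cancel. As $\theta z\le2$, Taylor's theorem bounds the right side by $1+O(p\theta^2z^2)$, proving \eqref{eq:moment}.

Choose $K\ge1$ with $2-e^{-K}>2e^{-\gamma/3}$, and let $\tau$ be the first time when at most $KM$ tokens remain. By Lemma \ref{lem:Z}$(i)$, $Y_\tau\ge2-q^{KM-2}$. On the event in the statement, the final value is $Y_{\rm end}=q^{-e_1}\le2e^{-\gamma}+o(1)$, and so $Y_{\rm end}/Y_\tau\le e^{-\gamma/2}$.

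Every query of type $2$ destroys an edge of $W$, so at most $K^2M^2$ of them come after $\tau$. By \eqref{eq:moment} and Markov's inequality, given the history up to $\tau$,
\[\Pr\big[Y_{\rm end}/Y_\tau\le e^{-\gamma/2}\big]\le\exp\Big(-\frac{\gamma\theta}{2}+\frac{CK^2\theta^2}{M}\Big).\]
We may assume $\gamma<1$, and then $\theta=\gamma M/(4CK^2)$ gives the result.
\end{proof}

\begin{lemma}\label{lem:e0}
The probability that the algorithm ends with a red Hamilton cycle, at most $n+M/2$ red edges and $e_0\le10^{-8}M$ is $e^{-\Omega(M)}$.
\end{lemma}

\begin{proof}
Call this event $\mathcal E$ and put $\eta=10^{-4}$. Consider the first time when the set $S$ of vertices holding a token has size at most $\eta M$. Then $|S|\ge\eta M-2$. Let $R$ be the red graph at this time, and call later red edges \emph{new}. Put
\[L=\{v:d_R(v)\ge3\},\qquad T=(L\cup N_R(L))\setminus S.\]
On $\mathcal E$ we have $\sum_{v\in L}(d_R(v)-2)\le M$, and hence $|T|\le\sum_{v\in L}(d_R(v)+1)\le4M$. So we condition on a history up to this time with $|T|\le4M$.

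Let $S'$ be the set of vertices of $S$ with no edge of $G\setminus R$ to $T$. The vertices of $S$ belong to $S'$ independently, each with probability at least $q^{4M}>1/55$. Except with probability $e^{-\Omega(M)}$, we thus have $|S'|\ge\eta M/60$.

\emph{Mark} the vertices of $S\cup N_R(S)$. Whenever a new edge is found, also mark the $R$-neighbours of each of its ends which has $R$-degree two. Call a new edge \emph{lucky} if, when it was queried, it joined a vertex of $S$ to a marked vertex. On $\mathcal E$ there are at most $2|S|+e_0\le3\eta M$ new edges, so at most $14\eta M$ vertices are ever marked. Hence at most $14\eta^2M^2$ queries can produce a lucky edge. Except with probability $e^{-\Omega(M)}$, the first $14\eta^2M^2$ such queries produce at most $15\eta^2M$ lucky edges.

Suppose that $\mathcal E$ and these two estimates all hold, and fix a red Hamilton cycle. Each $v\in S'$ lies in a new edge $vw$ of the cycle, and $w\notin T$. If $w\in S\cup N_R(S)$, then $vw$ is lucky. Otherwise $w$ and both its $R$-neighbours have $R$-degree exactly two. The cycle omits some edge $ww'$ of $R$, so it contains a new edge $w'v'$, which differs from $vw$. If $v'\notin S$, then $w'v'$ has type $0$. If $v'\in S$, then whichever of $vw$ and $v'w'$ was found later is lucky.

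In every case we have assigned to $v$ an edge which is lucky or of type $0$. A given edge is assigned at most twice in the role of $vw$. It is assigned at most eight times in the role of $w'v'$, since there are at most two choices for each of $w'$, $w$ and $v$ in turn. Therefore
\[e_0\ge\frac{\eta M}{600}-15\eta^2M>10^{-8}M,\]
contradicting $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Stop the algorithm as soon as it finds a Hamilton cycle. Apply Lemma \ref{lem:e1} with $\gamma=10^{-8}$, and Lemma \ref{lem:e0}. By \eqref{eq:count}, the probability of success with at most $n+(\frac{\ln2}{2}+10^{-9})M$ red edges is $e^{-\Omega(M)}$, with an absolute implicit constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
The lower bound follows from Lemma \ref{lem:e1} and \eqref{eq:count}. For the upper bound, run Phase I with $\varepsilon$ small in terms of $\gamma$. By I.2, whp $k:=\sum_v(2-d_F(v))=(\ln2+o(1))/p_*$, and we have $e(F)=n-k/2$. Now query pairs of $G$ at each vertex of red degree less than two until it has red degree two. Whp $\delta(G)\ge2$, so this succeeds with at most $k$ further positive answers. By I.3 the total is at most $n+k/2+o(M)$.
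\end{proof}

\section{Concluding remarks}

Our results also give the order of the second term in the total number of queries when $p$ is small. For any algorithm, the index of the $k$-th positive answer is a sum of $k$ independent geometric variables, with mean $k/p$ and standard deviation at most $\sqrt k/p$. If $p=o(n^{-1/2})$ and $k=O(n)$, this deviation is $o(p^{-2})$. So by \eqref{eq:total} and Theorem \ref{thm:lower}, for such $p$ above the threshold $\frac np+\frac{\ln2}{p^2}$ queries whp suffice to find a Hamilton cycle, while $\frac np+\frac{\ln2}{2p^2}$ queries whp do not.

For constant $p$, Lemma \ref{lem:layers} lets us run the algorithm with an edge probability which tends to zero arbitrarily slowly. Thus any surplus tending to infinity whp suffices.

We have not determined the exact constant for Hamiltonicity. The optimal surplus multiplied by $p$ eventually lies between $0.3465$ and $0.6925$, but we do not know whether it converges. We expect that the upper bound can be lowered, since Phase II never reuses the edges of a dead tree.

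\begin{thebibliography}{99}

\bibitem{AK} Y. Alon and M. Krivelevich, Finding a Hamilton cycle fast on average using rotations and extensions, arXiv:1903.03007.

\bibitem{An1} M. Anastos, Fast algorithms for solving the Hamilton cycle problem with high probability, arXiv:2111.14759.

\bibitem{An2} M. Anastos, Constructing Hamilton cycles and perfect matchings efficiently, arXiv:2209.09860.

\bibitem{Bol} B. Bollob\'as, The evolution of sparse graphs, in: \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.

\bibitem{BFF} B. Bollob\'as, T. I. Fenner and A. M. Frieze, An algorithm for finding Hamilton paths and cycles in random graphs, \emph{Combinatorica} 7 (1987), 327--341.

\bibitem{DFP} M. Dyer, A. Frieze and B. Pittel, The average performance of the greedy matching algorithm, \emph{Ann. Appl. Probab.} 3 (1993), 526--552.

\bibitem{FKSV} A. Ferber, M. Krivelevich, B. Sudakov and P. Vieira, Finding Hamilton cycles in random graphs with few queries, \emph{Random Structures Algorithms} 49 (2016), 635--668.

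\bibitem{FKM} A. Frieze, M. Krivelevich and P. Michaeli, Fast construction on a restricted budget, arXiv:2207.07251.

\bibitem{Hag} J. Haglund, $q$-Rook polynomials and matrices over finite fields, arXiv:math/9706219.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Limit distribution for the existence of Hamiltonian cycles in a random graph, \emph{Discrete Math.} 43 (1983), 55--63.

\bibitem{MR} M. Molinaro and R. Ravi, The query-commit problem, arXiv:1110.0990.

\bibitem{NSS} R. Nenadov, A. Steger and P. Su, An $O(n)$ time algorithm for finding Hamilton cycles with high probability, arXiv:2012.02551.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}
\end{document}
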